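\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}\ }{\hfill$\triangleleft$\medskip}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof that Maximum Independent Set is polynomial-time solvable
in bounded-degree graphs with no long induced claws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $H$-free if none of its induced subgraphs is isomorphic to $H$.
Abrishami, Chudnovsky, Dibek, and Rz\k{a}\.zewski [SODA 2022] proved that if $H$ is a subdivided
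claw, then \textsc{Max Weight Independent Set} has a polynomial-time algorithm on $H$-free graphs
of bounded degree. Their proof, like every later one known to us, rests on the three-in-a-tree
theorem of Chudnovsky and Seymour, whose published proofs are long.

We give a short proof whose only outside ingredient is Edmonds' matching algorithm. The new step
is a one-page lemma: if no induced tree contains three of a given set of terminals, then one more
terminal can be attached, at a place where three of them meet, without losing this property.
Repeating the step exposes the structure needed for a reduction to matching. For $S_{t,t,t}$-free
graphs of maximum degree $\Delta$, the resulting algorithm runs in time
$2^{\Oh(t\Delta^3)}n^{\Oh(1)}$.
\end{abstract}

\section{Introduction}

A set of vertices in a graph is \emph{independent} if its elements are pairwise nonadjacent.
An instance of \textsc{Max Weight Independent Set} (MWIS) is a graph with nonnegative vertex
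weights, and the task is to find an independent set of largest total weight. A graph is
\emph{$H$-free} if it has no induced copy of $H$. The \emph{subdivided claw} $S_{a,b,c}$ is the
tree with exactly three leaves, at distances $a$, $b$, and $c$ from its vertex of degree three.

Alekseev~\cite{Alekseev} observed that, for connected $H$, MWIS is \textsf{NP}-hard in $H$-free
graphs except possibly when $H$ is a path or a subdivided claw. Polynomial-time algorithms are
known for a few of the remaining graphs, such as the six-vertex path~\cite{GKPP} and
$S_{2,1,1}$~\cite{LM}, and a quasipolynomial-time algorithm is known for all of
them~\cite{GLMPPR}. Abrishami, Chudnovsky, Dibek, and Rz\k{a}\.zewski~\cite{ACDR} obtained a
polynomial-time algorithm for $S_{t,t,t}$-free graphs of bounded degree. Their proof combines
central bag decompositions, the structure theorem for claw-free graphs, the three-in-a-tree
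theorem of Chudnovsky and Seymour~\cite{CS}, and a reduction to matching due to Chudnovsky,
Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}.

The first two ingredients were later removed by Abrishami, Chudnovsky, Dibek, Pilipczuk, and
Rz\k{a}\.zewski~\cite{ACDPR}, who built on work of Majewski et al.~\cite{Majewski}. The simplest
earlier proof that we know is that of Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and
Pilipczuk~\cite{BMNP}; see~\cite{CCLMS} for a related independent result. They apply the
three-in-a-tree theorem to three vertices of a Gy\'arf\'as path and obtain a balanced extended
strip decomposition, to which the reduction of~\cite{CPPT} applies. Chudnovsky and
Rz\k{a}\.zewski~\cite{CR} recently used this decomposition to replace the degree bound by the
exclusion of an induced biclique.

In all these arguments, the link to matching comes from the three-in-a-tree theorem. Its original
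proof takes more than twenty pages. Lai, Lu, and Thorup~\cite{LLT} found a shorter one, which also
builds a decomposition of an induced subgraph and analyzes how the rest of the graph can attach
to it. Here we replace that theorem by a direct argument of about two pages. Together with short
versions of the other steps, it gives a complete proof of the main theorem of~\cite{ACDR}, in the
following form.

\begin{theorem}\label{thm:algorithm}
Let $t$ and $\Delta$ be positive integers. Given an $n$-vertex $S_{t,t,t}$-free graph $G$ of
maximum degree at most $\Delta$ and weights $\wei\colon V(G)\to\mathbb{N}$, one can find a
maximum-weight independent set of $G$ in time $2^{\Oh(t\Delta^3)}n^{\Oh(1)}$.
\end{theorem}

The exponent of $n$ is an absolute constant, so the problem is fixed-parameter tractable with
respect to $\Delta$, as asked in~\cite[Section~6]{ACDR}. This is a by-product of the recursion
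that we take from~\cite{ACDPR,CR}; our contribution is the short proof.

\subsection{Outline of the proof}

A set $Z$ of vertices is \emph{constricted}~\cite{CS} if no induced tree contains three vertices
of $Z$. The example to keep in mind is a set of vertices of degree one in the line graph of a
graph $H$. There, a minimal connected subgraph containing three vertices of $Z$ has a central
triangle, and this triangle reveals a vertex of $H$. Attaching a pendant path to that vertex
of $H$ gives a line graph with a larger constricted set.

\paragraph{Step 1. Adding a terminal.}
In Section~\ref{sec:terminal} we show that the same operation is available in every graph. The
central triangle extends to an explicitly defined set, which we call a \emph{port}, and attaching
a new terminal to the port keeps the set of terminals constricted.

\paragraph{Step 2. Finding a layout.}
In Section~\ref{sec:layout} we keep adding ports until two simple conditions hold. The ports then
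behave like the vertices of $H$, and the paths between them behave like its edges. We call the
result a \emph{layout}. It comes with a set $B$ of vertices such that MWIS reduces to one matching
problem and to instances inside the components left by deleting $B$.

\paragraph{Step 3. Making the layout balanced.}
Following Bourneuf et al.~\cite{BMNP}, we start Step~2 from three vertices of a Gy\'arf\'as path.
This gives the next theorem, proved in Section~\ref{sec:combinatorial}.

\begin{theorem}\label{thm:combinatorial}
Given an $S_{t,t,t}$-free graph $G$ of maximum degree at most $\Delta$ and a set
$W\subseteq V(G)$, one can find in polynomial time a set $X$ of at most $26t\Delta^2$ vertices and
a layout $(\cK,B,\tau)$ of $G-X$ such that every component of $G-X-B$ contains at most $|W|/2$
vertices of $W$.
\end{theorem}

\paragraph{Step 4. Solving MWIS.}
In Section~\ref{sec:algo} we recurse on the components of $G-X-B$, try all choices inside $X$, and
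combine the answers by matching.

\medskip
Steps 1 and 2 are the new part of the paper. Steps 3 and 4 adapt known arguments, and we prove
them in full.

\section{Background and definitions}

Graphs are finite and simple unless stated otherwise, and we identify an induced subgraph with its
vertex set. A path may consist of one vertex. For a vertex set $X$, we write $N(X)$ for the set of
vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets are
\emph{anticomplete} if they are disjoint and no edge joins them. We write $\alpha(X)$ for the
largest weight of an independent subset of $X$. Arithmetic operations on weights take unit time,
and the exponent in ``polynomial time'' never depends on $t$ or $\Delta$. We use one result
without proof.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
A maximum-weight matching in an edge-weighted multigraph can be found in polynomial time.
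\end{theorem}

Let $G$ have maximum degree at most $\Delta$. A \emph{layout} $(\cK,B,\tau)$ of $G$ consists of a
family $\cK$ of vertex sets of size at most $2\Delta$, called \emph{ports}, a set
$B\subseteq V(G)$, and a pair $\tau(v)$ of ports for each $v\in B$, called the \emph{type} of $v$,
such that:
\begin{itemize}\itemsep0em
\item[(L1)] each $v\in B$ lies in one or both ports of $\tau(v)$, and in no other port;
\item[(L2)] if $u,v\in B$ have different types and lie in a common port, then they are adjacent;
\item[(L3)] if $u,v\in B$ have different types and are joined by a path with no internal vertex
in $B$ (for instance, by an edge), then they lie in a common port.
\end{itemize}
The \emph{empty layout} has $\cK=B=\emptyset$. Layouts are a light substitute for the extended
strip decompositions of~\cite{CS}, and (L3) is close to the tameness condition of~\cite{LLT}.

\begin{observation}\label{obs:component}
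Let $(\cK,B,\tau)$ be a layout of $G$ and let $D$ be a component of $G-B$. Then any two
nonadjacent vertices of $N(D)$ have the same type, and $|N(D)|\leq 5\Delta$.
\end{observation}
\begin{proof}
Two vertices of $N(D)$ of different types are adjacent, by (L3) and (L2). Now fix $u\in N(D)$.
At most $4\Delta$ vertices have the type of $u$, by (L1), and the other vertices of $N(D)$ are
adjacent to $u$.
\end{proof}

\section{Adding a terminal to a constricted set}\label{sec:terminal}

In this section $\Gamma$ is an arbitrary graph and $Z$ is a constricted set of vertices of degree
one, called \emph{terminals}. A \emph{net} consists of three disjoint induced paths $L_1,L_2,L_3$,
called \emph{legs}, where $L_i$ runs from a terminal to a vertex $a_i$, called its \emph{top}, and
the edges between different legs are exactly $a_1a_2$, $a_1a_3$, and $a_2a_3$.

An induced path $L$ \emph{lands on} a set $P$ if it is disjoint from $P$, its last vertex has a
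neighbor in $P$, and its other vertices do not. The following observation is standard;
see~\cite[Lemma~2.1]{LLT}.

\begin{observation}\label{obs:land}
Let $L$ land on an induced path $P$, and let $y$ be the last vertex of $L$. Then either $L\cup P$
contains an induced tree that includes $L$ and both ends of $P$, or $y$ has exactly two neighbors
in $P$ and they are adjacent.
\end{observation}
\begin{proof}
If the first and the last neighbor of $y$ on $P$ are equal or nonadjacent, delete the vertices of
$P$ strictly between them.
\end{proof}

In the second outcome, removing the edge between the two neighbors splits $P$ into two paths,
which we call its \emph{halves}. If $P$ joins two terminals and $L$ starts at a terminal, then the
first outcome is impossible, so $L$ and the halves of $P$ form a net. In particular, we can find a
net in any connected induced subgraph with three terminals: within this subgraph, take a shortest
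path $P$ between two of them and a shortest path $L$ from the third to $N(P)$.

A \emph{variant} of a net $T$ is a net that has at least two legs in common with $T$.

\begin{lemma}\label{lem:terminal}
Let $T$ be a net and let $K$ be the set of all tops of variants of $T$. Add to $\Gamma$ a vertex
$h$ adjacent to all vertices of $K$, and a vertex $z$ adjacent only to $h$. Then $Z\cup\{z\}$ is
constricted in the new graph. Moreover, every vertex of $K$ is adjacent to at least two tops of
$T$, and $K$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $M$ be the union of two legs of $T$. A vertex $v\notin M$ is the top of a leg completing $M$
to a net if and only if its neighbors in $M$ are exactly the two tops, and it has a neighbor in a
component of $\Gamma-N[M]$ that contains a terminal. This proves the last sentence of the lemma.

If a vertex of a variant is not one of its tops, then it is adjacent to at most one top of $T$.
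Therefore:
\begin{equation}\label{eq:tops}
\parbox{0.86\textwidth}{\emph{Every variant meets $K$ exactly in its three tops. In particular,
every connected subset of a variant that contains two terminals meets $K$.}}
\end{equation}

\begin{claim}\label{clm:tree}
No induced tree of $\Gamma$ contains two terminals and exactly one vertex of $K$.
\end{claim}
\begin{claimproof}
Call such a tree \emph{bad}, call its vertex in $K$ its \emph{root}, and suppose that a bad tree
exists. Fix a variant $T'$ that contains the root of some bad tree, taking $T'=T$ if possible.
Among the bad trees with root in $T'$, choose $Y$ with $|Y\setminus T'|$ minimum, and let $k$ be
its root. After pruning, $Y$ consists of a path $P$ between two terminals and, if $k\notin P$, a
path $R=Y\setminus P$ from $k$ to a neighbor of $P$. If $k\in P$, put $R=\emptyset$.

Some leg of $T'$ starts at a terminal outside $Y$. By~\eqref{eq:tops}, its top is equal or
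adjacent to $k$. Hence an initial segment $L$ of this leg lands on $Y$; let $y$ be the last vertex
of $L$. If $y$ had no neighbor in $P$, then $L$, $P$, and a subpath of $R$ would form an induced
tree with three terminals. So $L$ lands on $P$ and forms a net with the halves $P_1,P_2$ of $P$.
Name the halves so that $P_2\cup R$ is connected and contains $k$. Then $P_1$ is disjoint from $K$
and anticomplete to $R$.

Suppose first that $y\notin K$, so that $L$ is disjoint from $K$. If $y$ has no neighbor in $R$,
let $Y'=L\cup P_2\cup R$. Otherwise let $Y'=L\cup P_1\cup R'$, where $R'$ is the subpath of $R$
from $k$ to the first neighbor of $y$. In both cases $Y'$ is a bad tree with root $k$, it is
contained in $Y\cup T'$, and it is disjoint from one half $P_i$. The choice of $Y$ gives
$P_i\subseteq T'$. But then $L\cup P_i$ is a connected subset of $T'$ with two terminals and no
vertex of $K$, contrary to~\eqref{eq:tops}.

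So $y\in K$, and $L$ is a whole leg of $T'$. Now $L\cup P_1$ is a bad tree with root $y\in T'$,
and the choice of $Y$ gives $P_2\subseteq T'$. Thus $L\cup P_2$ is an induced path of $T'$ between
two terminals, so $P_2$ is also a leg of $T'$. At least one of $L$ and $P_2$ is a leg of $T$, and
its union with $P_1$ is a bad tree with root in $T$. Hence $T'=T$, by the choice of $T'$. The net
with legs $L,P_1,P_2$ is then a variant of $T$. So the top of $P_1$ belongs to $K$, a
contradiction.
\end{claimproof}

\begin{claim}\label{clm:paths}
$\Gamma$ does not contain two anticomplete paths that each join a terminal to $K$.
\end{claim}
\begin{claimproof}
Otherwise choose such paths $P,P'$ with $|(P\cup P')\setminus T|$ minimum. We may assume that each
is induced and meets $K$ only in its last vertex. Take a leg of $T$ that starts at a terminal
outside $P\cup P'$. Follow it to the first vertex $y$ that is its top or has a neighbor in
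$P\cup P'$, and call this initial segment $L$. Then $L$ is disjoint from $P\cup P'$. If $y$ had
neighbors in both paths, then $L$ and initial segments of $P$ and $P'$ would form an induced tree
with three terminals. So we may assume that $L$ is anticomplete to $P'$.

Suppose first that $y\notin K$. Then $L$ is disjoint from $K$ and lands on $P$.
Claim~\ref{clm:tree} excludes the first outcome of Observation~\ref{obs:land}, so $P$ has halves
$P_1$ and $P_2$, where $P_1$ contains the terminal and $P_2$ contains the vertex of $K$. We can
replace $P$ by $L\cup P_2$, so minimality gives $P_1\subseteq T$. Then $L\cup P_1$
contradicts~\eqref{eq:tops}.

So $y\in K$, and $L$ is a whole leg of $T$. We can replace $P$ by $L$, so minimality gives
$P\subseteq T$, and $P$ is a second leg of $T$. The last vertex of $P'$ is adjacent to neither the
top of $L$ nor the top of $P$. This is impossible for a vertex of $K$.
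\end{claimproof}

Finally, suppose that an induced tree of the new graph contains three vertices of $Z\cup\{z\}$.
It contains $h$, since $Z$ is constricted in $\Gamma$. Delete $h$ and, if present, $z$ from the
tree. Each remaining component contains exactly one vertex of $K$, and at least two vertices of
$Z$ remain. If they lie in the same component, this contradicts Claim~\ref{clm:tree}. Otherwise it
contradicts Claim~\ref{clm:paths}.
\end{proof}

\section{Layouts from constricted sets}\label{sec:layout}

The next theorem plays the role of the three-in-a-tree theorem. The property in its conclusion
corresponds to \emph{shattering} in~\cite{CPPT}.

\begin{theorem}\label{thm:layout}
Let $G$ have maximum degree at most $\Delta$, and let $\{v_1,v_2,v_3\}$ be a constricted set of
three vertices. In polynomial time one can find a layout $(\cK,B,\tau)$ of $G$ such that for no
component $D$ of $G-B$ are there three pairwise anticomplete paths from $v_1,v_2,v_3$ to $N[D]$.
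\end{theorem}
\begin{proof}
For a family $\cK$ of nonempty subsets of $V(G)$, called ports, define $\Gamma(\cK)$ by adding to
$G$, for each $K\in\cK$, a \emph{hub} $h_K$ adjacent to all vertices of $K$ and a terminal $z_K$
adjacent only to $h_K$. We maintain a family $\cK$ of ports of size at most $2\Delta$ such that
the set of terminals is constricted in $\Gamma(\cK)$. We start with
$\cK=\{\{v_1\},\{v_2\},\{v_3\}\}$ and only ever add ports. A vertex in three ports would form an
induced tree with their hubs and terminals, so we always have $|\cK|\leq 2|V(G)|$.

\begin{claim}\label{clm:grow}
Suppose we are given $F\subseteq V(G)$ such that no port contains two adjacent vertices of $F$,
and some component of $\Gamma(\cK)-(V(G)\setminus F)$ contains three terminals. Then we can add a
new port to $\cK$ in polynomial time.
\end{claim}
\begin{claimproof}
Find a net $T$ in that component. By the assumption on $F$, no triangle of the component contains
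a hub. So the tops of $T$ belong to $F$, and no port contains two of them. Apply
Lemma~\ref{lem:terminal} to $T$ in the whole graph $\Gamma(\cK)$. Every vertex of the resulting
set $K$ is adjacent to two tops of $T$, so it is neither a hub nor a terminal. Hence
$K\subseteq V(G)$ and $|K|\leq 2\Delta$. As $K$ contains the tops of $T$, it is not yet a port.
By the lemma, the set of terminals of $\Gamma(\cK\cup\{K\})$ is constricted.
\end{claimproof}

A \emph{rung} is either a single vertex that lies in two ports, or a path of $G$ whose two ends
lie in ports, but in no common port, and whose internal vertices lie in no port. The \emph{type}
of a rung is the set of ports that it meets. Consider the following conditions.
\begin{itemize}\itemsep0em
\item[(R1)] Every rung meets exactly two ports.
\item[(R2)] If $u$ and $v$ are ends of two rungs of different types and lie in a common port, then
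$u$ and $v$ are adjacent (and in particular distinct).
\end{itemize}
A rung violating (R1) is a set $F$ as in Claim~\ref{clm:grow}. Suppose that (R1) holds and two
rungs violate (R2) at a port $K$. Their types are $\{K,K'\}$ and $\{K,K''\}$ with $K'\neq K''$.
Their union meets $K$ in $\{u,v\}$ and meets every other port at most once, and the hub $h_K$
joins the two rungs. So the union is again a set $F$ as in Claim~\ref{clm:grow}.

The type of a rung depends only on its ends, and a rung with given ends can be found by
breadth-first search. So we can find a violation in polynomial time whenever there is one. After
at most $2|V(G)|$ applications of Claim~\ref{clm:grow}, both conditions hold.

Let $B$ be the set of all ends of rungs. By (R2), all rungs with a given end $v$ have the same
type; call it $\tau(v)$. Now (L1) follows from (R1), (L2) follows from (R2), and (L3) follows from
the next claim.

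\begin{claim}\label{clm:rung}
Let $P$ be a path of $G$ with no internal vertex in $B$, whose ends lie in ports but in no common
port. Then $P$ is a rung.
\end{claim}
\begin{claimproof}
List the vertices of $P$ that lie in ports, in their order along $P$. Each internal one lies in
just one port, since it is not in $B$. If every two consecutive vertices of the list shared a
port, then so would the ends of $P$. Hence some two consecutive vertices share no port, and the
subpath between them is a rung. These two vertices belong to $B$, so they are the ends of $P$.
\end{claimproof}

Finally, suppose that $D$ is a component of $G-B$ and that $P_1,P_2,P_3$ are pairwise anticomplete
paths, where $P_i$ runs from $v_i$ to some $u_i\in N[D]$. We may assume that $P_i$ is induced and
meets $N[D]$ only in $u_i$. Then $u_i\in N(D)\subseteq B$ or $u_i=v_i\in D$, so $u_i$ lies in a
port. If $u_1=v_1\in D$, then $\{v_1\}$ is the only port containing $u_1$. By
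Claim~\ref{clm:rung}, a path from $u_1$ to $u_2$ through $D$ is then a rung, although
$u_1\notin B$. So $u_1\in N(D)$, and likewise $u_2,u_3\in N(D)$.

By Observation~\ref{obs:component}, the vertices $u_1,u_2,u_3$ have the same type. Thus two of
them, say $u_1$ and $u_2$, lie in a common port $K$, which is not a singleton. Cut $P_1$ and $P_2$
at their first vertices in $K$, and add the hubs and terminals of the ports $K$, $\{v_1\}$, and
$\{v_2\}$. This is an induced tree of $\Gamma(\cK)$ with three terminals, a contradiction.
\end{proof}

\section{Proofs of main theorems}

\subsection{Combinatorial result}\label{sec:combinatorial}

The path in the following proof comes from an argument of Gy\'arf\'as~\cite{Gyarfas,Bacso}. The
choice of three vertices on it, and the way they are used, follow Bourneuf et al.~\cite{BMNP}.

\begin{proof}[Proof of Theorem~\ref{thm:combinatorial}]
Call a set \emph{heavy} if it contains more than $|W|/2$ vertices of $W$. Any two heavy sets
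intersect. If we find a set $X$ of at most $26t\Delta^2$ vertices such that $G-X$ has no heavy
component, then we return $X$ and the empty layout. In particular, we may assume that $G$ has a
heavy component $C_0$.

Pick $q_1\in C_0$. We grow an induced path $q_1,\dots,q_i$ such that $N[q_i]$ meets a heavy
component $C_{i-1}$ of $G-N[\{q_1,\dots,q_{i-1}\}]$. Suppose that $G-N[\{q_1,\dots,q_i\}]$ still
has a heavy component $C_i$. Then $C_i$ is a proper subset of the connected set $C_{i-1}$, so some
$q_{i+1}\in C_{i-1}\setminus C_i$ has a neighbor in $C_i$. This vertex is adjacent to $q_i$ and to
no earlier vertex of the path, and we continue. We end with an induced path $Q=q_1,\dots,q_m$ such
that $G-N[Q]$ has no heavy component. The set $C=C_{m-1}$ is heavy, connected, and anticomplete to
$Q-q_m$, and it meets $N[q_m]$.

If $m\leq 3t+1$, we return $X=N[Q]$. Otherwise let $j=m-t-1$, and consider the disjoint sets
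\[
A_1=\{q_1,\dots,q_t\},\qquad A_2=\{q_{j-t},\dots,q_{j-1}\},\qquad A_3=\{q_{j+1},\dots,q_{m-1}\},
\]
each of size $t$. Let $A$ be their union, let $X_0=\{q_j\}\cup(N(A)\setminus Q)$, and let
$G'=G-X_0$. Since $X_0\subseteq N(A)$, we have $|X_0|\leq 3t\Delta$ and $C\subseteq V(G')$.

In $G'$, the vertices $v_1=q_1$, $v_2=q_{j-1}$, and $v_3=q_{j+1}$ have degree one, and all
vertices of $A$ have degree at most two. A minimal induced tree of $G'$ containing $v_1,v_2,v_3$
would be a subdivided claw with center outside $A$, whose branch ending at $v_i$ includes $A_i$.
It would contain an induced $S_{t,t,t}$. So $\{v_1,v_2,v_3\}$ is constricted in $G'$, and
Theorem~\ref{thm:layout} gives a layout $(\cK,B,\tau)$ of $G'$. If $G'-B$ has no heavy component,
we return $X_0$ and this layout.

Suppose that $G'-B$ has a heavy component $D$. As $D$ meets $C$, there is a path from $v_3$ to $D$
inside $C\cup\{q_{j+1},\dots,q_m\}$. If $q_i\in D$ for some $1<i<j-1$, then this path and the
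paths $q_1,\dots,q_{i-1}$ and $q_{j-1},\dots,q_{i+1}$ are pairwise anticomplete and end in
$N_{G'}[D]$. This contradicts Theorem~\ref{thm:layout}. So $D$ contains none of
$q_2,\dots,q_{j-2}$. Put
\[
S=N_G(D)\cup\{q_1\}\cup\{q_{j-1},\dots,q_m\}\qquad\text{and}\qquad X=N_G[S].
\]
Every vertex of $Q$ in $N_G[D]$ belongs to $S$, so $D\setminus X$ is disjoint from $N_G[Q]$. As
$N_G(D)\subseteq X$, every component of $G-X$ is either disjoint from $D$ or contained in
$D\setminus N_G[Q]$. In neither case is it heavy. By Observation~\ref{obs:component},
$|S|\leq 3t\Delta+5\Delta+t+4\leq 13t\Delta$. Hence $|X|\leq 26t\Delta^2$, and we return $X$ and
the empty layout.
\end{proof}

\subsection{Solving Maximum Weight Independent Set}\label{sec:algo}

We first give the reduction to matching of Chudnovsky et al.~\cite{CPPT}, in the form that it
takes for layouts.

\begin{lemma}\label{lem:matching}
Let $(\cK,B,\tau)$ be a layout of an $n$-vertex weighted graph $G$, and let $F\subseteq V(G)$.
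Suppose that we can look up $\alpha(D\setminus(F\cup N(A)))$ for every component $D$ of $G-B$ and
every $A\subseteq B$. Then we can compute $\alpha(V(G)\setminus F)$ in time
$2^{\Oh(\Delta)}n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
For an independent set $A\subseteq B\setminus F$, let
\[
\varphi(A)=\wei(A)+\sum_D\Bigl(\alpha\bigl(D\setminus(F\cup N(A))\bigr)-\alpha(D\setminus F)\Bigr),
\]
where $D$ ranges over the components of $G-B$. Then
$\alpha(V(G)\setminus F)=\max_A\varphi(A)+\sum_D\alpha(D\setminus F)$, so it suffices to maximize
$\varphi$. Write $A_e$ for the set of vertices of $A$ of type $e$. By
Observation~\ref{obs:component}, each $D$ has neighbors in at most one of the sets $A_e$. Hence
$\varphi(A)=\sum_e\varphi(A_e)$.

Form a multigraph $H$ whose vertices are the types that occur in $B$ and the ports of these types.
For each type $e=\{K,K'\}$ and each nonempty independent set $I\subseteq B\setminus F$ of vertices
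of type $e$, add an edge of weight $\varphi(I)$ representing $I$. If $I$ meets both $K$ and $K'$,
the edge joins $K$ to $K'$. Otherwise it joins $e$ to the one port that $I$ meets. Each type gives
at most $2^{4\Delta}$ edges.

Two edges coming from the same type always share an end. Two edges coming from different types
share an end exactly when their sets meet a common port. By (L2) and (L3), this happens exactly
when an edge of $G$ joins the two sets. So $A\mapsto\{A_e : A_e\neq\emptyset\}$ is a bijection
from the independent subsets of $B\setminus F$ to the matchings of $H$, and the image of $A$ has
weight $\varphi(A)$. Theorem~\ref{thm:edmonds} completes the proof.
\end{proof}

The recursion keeps a table indexed by the subsets of a small border, as in~\cite{ACDPR}, and it
recurses on components, as in~\cite{CR}.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $c=\Delta(26t\Delta^2+5\Delta)$. We describe a procedure that takes a nonempty set
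$U\subseteq V(G)$ and a set $W\subseteq U$ with $|W|\leq 2c$, and computes $\alpha(U\setminus F)$
for all $F\subseteq W$. The initial call has $U=V(G)$ and $W=\emptyset$.

If $W$ is empty, add any vertex of $U$ to it. Apply Theorem~\ref{thm:combinatorial} to $G[U]$ and
$W$, obtaining $X$ and $(\cK,B,\tau)$. For each component $D$ of $G[U]-X-B$, let
\[
W_D=D\cap\bigl(W\cup N(X\cup B)\bigr).
\]
By Observation~\ref{obs:component}, $D$ has at most $|X|+5\Delta$ neighbors in $X\cup B$, so
$|W_D|\leq|W|/2+c\leq 2c$. We call the procedure once on each pair $(D,W_D)$. For every
$F\subseteq W$ we have
\[
\alpha(U\setminus F)=\max_J\Bigl(\wei(J)+\alpha\bigl((U\setminus X)\setminus(F\cup N(J))\bigr)\Bigr),
\]
where $J$ ranges over the independent subsets of $X\setminus F$. We compute each term by applying
Lemma~\ref{lem:matching} to $G[U]-X$. The recursive calls supply the values that the lemma needs,
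because $D\cap(F\cup N(J)\cup N(A))\subseteq W_D$ for every $A\subseteq B$.

The components $D$ are pairwise disjoint. Each is a proper subset of $U$, since it misses a vertex
of $W$. So the sets $U$ of all calls are distinct and form a laminar family, and there are at most
$2n$ calls. Apart from the recursion, a call takes time
$2^{|W|+|X|+\Oh(\Delta)}n^{\Oh(1)}=2^{\Oh(t\Delta^3)}n^{\Oh(1)}$. Storing with each value an
independent set that attains it, we obtain a maximum-weight independent set of $G$.
\end{proof}

\section{Conclusion and open problems}

The structure needed to solve MWIS in $S_{t,t,t}$-free graphs of bounded degree follows from a
single operation, that of adding a terminal to a constricted set. Whether the problem is
polynomial-time solvable without any bound on the degree remains the main open question.
Section~\ref{sec:terminal} does not use the degree bound, and Section~\ref{sec:layout} uses it
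only to bound the sizes of ports. The bound is essential in Section~\ref{sec:algo}, where we
enumerate subsets of $X$, of $W$, and of ports.

We have not optimized the running time. It would be interesting to know how far the factor
$2^{\Oh(t\Delta^3)}$ can be reduced, and whether adding terminals also leads to a simple algorithm
for three-in-a-tree that is as fast as the one in~\cite{LLT}.

\end{document}
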